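\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{mainconjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\hG}{\widehat{G}}

\begin{document}
\title[Outer automorphisms in finite Morley rank]{Outer automorphisms of simple groups of finite Morley rank}
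\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analogue of Schreier's conjecture in finite Morley rank says that a connected definable group of automorphisms of an infinite simple group is inner. We prove this at the prime $2$ up to an absolute constant: a connected group of outer automorphisms has Pr\"ufer $2$-rank at most $36$. The same bound holds for any $2$-torus fixed by the Weyl group, which gives a substitute for Burnside's transfer theorem. No inductive hypothesis is made on the simple group. As an application, no definable group of automorphisms of a connected nonsolvable group is generically $184$-transitive.
\end{abstract}

\maketitle

\section{Introduction}

The Algebraicity Conjecture of Gregory Cherlin and Boris Zilber predicts that every infinite simple group of finite Morley rank is algebraic. It is known for groups containing an infinite elementary abelian $2$-group~\cite{ABC08}. Most other classification results concern a minimal counterexample, and so cannot be applied to a simple group that turns up in some other problem, for instance as a section of a permutation group. Applications need theorems about \emph{all} simple groups.

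Automorphisms are a recurring difficulty. Actions of $2$-tori on simple groups without involutions obstruct the analysis of odd type by Jeffrey Burdges and Cherlin~\cite{BuCh08}. Actions on unidentified groups also arise in the work of Alexandre Borovik and Cherlin on generic multiple transitivity~\cite{BoCh08}. This led Tuna Alt\i nel and Joshua Wiscons to prove that a connected nonsolvable group without involutions admitting a faithful action of $\Alt(n)$, $n\ge4$, has rank at least $n$~\cite{AlWi22}. The bounds in \cite{BoCh08,AlWi22} grow with the rank of the group acted upon. Sharper information is available for minimal simple groups and their relatives~\cite{AlBu08,DeJa13}. What one expects in general is the following consequence of algebraicity, an analogue of Schreier's conjecture on finite simple groups.

\begin{mainconjecture}
A connected definable group of automorphisms of an infinite simple group of finite Morley rank consists of inner automorphisms.
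\end{mainconjecture}

We show that any failure of the Conjecture has bounded Pr\"ufer $2$-rank, whatever the rank of the simple group and whether or not it has involutions. Recall that a \emph{$2$-torus} of \emph{Pr\"ufer rank} $n$ is a group isomorphic to $\bZ(2^\infty)^n$.

\begin{maintheorem}
Let $\hG$ be a connected group of finite Morley rank with an infinite definable simple normal subgroup $G$ such that $C_{\hG}(G)=1$. Let $S$ be a maximal $2$-torus of $\hG$.
\begin{enumerate}
\item Every subtorus of $S$ centralized by $N_{\hG}(S)$ has Pr\"ufer rank at most $36$.
\item The group $\hG/G$ has Pr\"ufer $2$-rank at most $36$.
\end{enumerate}
\end{maintheorem}

For $\hG=G$, the first part plays the role of Burnside's transfer theorem in a setting that has no transfer map. The second part places every simple composition factor of large Pr\"ufer $2$-rank in the socle modulo the solvable radical (Corollary~\ref{cor.socle}). It also gives a bound on generic transitivity that does not depend on any rank; see the Corollary in Section~\ref{S.perm}.

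The Conjecture itself remains open. It would replace $36$ by $0$ in the second part, and our method needs a large torus. The method also gives no bound on finite groups of outer automorphisms that lie in no connected one.

\section{The Theorem}

We decompose $G$ into root groups for a torus $T$ fixed by the Weyl group, and use matroid theory to find four roots in very sparse position. A rank computation then shows that, inside $G$, one large simple section must act on another by outer automorphisms (Lemma~\ref{lem.star}). We rule this out twice: first when $G$ has a faithful module, which shows that such modules do not exist, and then in general.

Standard facts are taken from \cite{BoNe94,ABC08}. We write $d(X)$ for the definable hull of $X$, and simple groups are understood to be infinite. A group has \emph{$2^\perp$ type} if it has no infinite elementary abelian $2$-subgroup. We work in an $\aleph_1$-saturated model; this changes neither maximal $2$-tori nor their Weyl groups.

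\subsection{Background results}

\begin{fact}[\cite{BoPo90,PoWa00,AlBu08,BuCh09}]\label{fact.tori}
Let $H$ be a group of finite Morley rank and $2^\perp$ type.
\begin{enumerate}
\item The maximal $2$-subgroups of $H$ are conjugate, are finite extensions of maximal $2$-tori, and map onto maximal $2$-subgroups of definable quotients. For any $2$-torus $S$, the group $N_H(S)/C_H(S)$ is finite.
\item If $H$ is connected, then centralizers of $2$-tori are connected, every $2$-element lies in a $2$-torus, and $d(h)$ contains a maximal $2$-torus of $H$ for generic $h$. In particular, a $2$-element centralizing a maximal $2$-torus belongs to it.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{ABC08}, {\cite[Theorem~8.4]{BoNe94}}]\label{fact.even}
A simple group of finite Morley rank that is not of $2^\perp$ type is algebraic in characteristic $2$. In any group of finite Morley rank, the subgroup generated by the unipotent $2$-subgroups has only algebraic definable simple sections. The Conjecture holds for simple algebraic groups.
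\end{fact}

\begin{fact}[{\cite[Theorem~1.2]{MaPi95}}, {\cite[Section~9.1]{BoNe94}}]\label{fact.linear}
Let a connected group $H$ of finite Morley rank act definably and faithfully on a connected abelian group $V$ with no proper infinite definable submodule. If $H$ has an infinite definable abelian normal subgroup, then $V$ is a finite-dimensional vector space over a definable algebraically closed field, and $H$ acts linearly.
\end{fact}

\begin{fact}[Borovik, see {\cite[Theorem~A.2]{Bur04}}]\label{fact.signalizer}
Let $E$ be an elementary abelian subgroup of order $8$ in a group $H$ of finite Morley rank. For $1\neq e\in E$, let $\theta(e)$ be a definable connected nilpotent normal subgroup of $C_H(e)$ without involutions. If $\theta(e)\cap C_H(f)\le\theta(f)$ for all $e,f\ne1$, then the groups $\theta(e)$ generate a nilpotent group.
\end{fact}

\begin{fact}[\cite{Ric82}]\label{fact.richardson}
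If $t$ is an involutive automorphism of a connected reductive algebraic group in characteristic other than $2$, then $g^{-1}g^t$ is semisimple for all $g$ in a dense open set.
\end{fact}

\begin{fact}[\cite{Tut58,Hel57,NeNo19}]\label{fact.matroid}
A binary matroid representable in characteristic $0$ is regular. A simple regular matroid of rank $r$ has at most $r(r+1)/2$ elements. A simple matroid of rank $17$ with no independent flat of size $4$ has at least $63+63+31=157$ elements.
\end{fact}

The passage to a sublattice in the next proof is borrowed from work of Kennard, Wiemeler, and Wilking on torus representations~\cite{KWW22}. Here $\bZ_2$ denotes the $2$-adic integers.

\begin{corollary}\label{cor.claw}
Let $\Phi$ be a set of nonzero vectors in a free $\bZ_2$-module, finite up to multiplication by units and spanning a submodule of rank at least $17$. Then there are independent $\gamma_1,\dots,\gamma_4\in\Phi$ such that every member of $\Phi$ in $\sum\bZ_2\gamma_i$ is a unit multiple of some $\gamma_i$.
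\end{corollary}
\begin{proof}
Among the submodules generated by $17$ independent members of $\Phi$, take a minimal one $M$. Any $17$ independent members of $\Phi\cap M$ generate $M$. So a subset of $\Phi\cap M$ is independent over $\bQ_2$ exactly when it is independent in $M/2M$, and parallel members differ by a unit. The associated simple matroid is thus regular. It has at most $153$ elements, so it has an independent flat of size $4$.
\end{proof}

\subsection{Isolated tori}

\begin{definition*}
A $2$-torus $T$ of a group $H$ is \emph{isolated} if no $2$-subgroup of $H$ contains two distinct conjugates of an element of $T$.
\end{definition*}

\begin{lemma}\label{lem.isolated}
Let $H$ be connected of finite Morley rank and $2^\perp$ type, and let $T\le S$ be $2$-tori with $S$ maximal. Then $T$ is isolated if and only if $N_H(S)$ centralizes $T$. In that case the image of $T$ is isolated in every definable quotient.
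\end{lemma}
\begin{proof}
One direction is clear. Suppose $N_H(S)$ centralizes $T$, and let $P\le N_H(S)$ be a maximal $2$-subgroup of $H$. It suffices to show that $t^g=t$ whenever $t\in T$ and $t^g\in P$. By Fact~\ref{fact.tori} in $C_H(T)$, we may assume $t^g\in S$. Then $S$ and $S^g$ are conjugate in $C_H(t^g)$, so we may assume $g\in N_H(S)$, giving $t^g=t$. For the last assertion, a Frattini argument shows that $N_H(S)$ covers the normalizer of the image of $S$.
\end{proof}

Until the proof of the Theorem, fix an isolated $2$-torus $T$ in a connected group of finite Morley rank and $2^\perp$ type. A \emph{$T$-group} is a definable section $H=H_1/H_2$ of this group, with $H_1$ connected and both $H_i$ normalized by $T$. We compute in $H\rtimes d(T)$. This group embeds in $(H_1d(T)/H_2)\times d(T)$, so $T$ is isolated in it. We write $R(H)$ for the largest subtorus of $T$ centralizing $H$. The \emph{width} $w(H)$ is the Pr\"ufer rank of $T/R(H)$.

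The next lemma extends familiar properties of involutive automorphisms of groups without involutions (see \cite{BBC07}); its last part is a form of the Brauer--Wielandt formula. If $t\in T$ and $t^2$ centralizes $H$, we call the elements of $t^{-1}t^H$ the \emph{$t$-translations} of $H$. They generate $[H,t]$.

\begin{lemma}\label{lem.polar}
Let $H$ be a $T$-group, and let $s,t\in T$ have squares centralizing $H$.
\begin{enumerate}
\item The $t$-translations are the elements $u\in H$ inverted by $t$ for which $d(u)$ has no involutions. Each element of $H$ is uniquely $cu$ with $c\in C_H(t)$ and $u$ a $t$-translation.
\item For $U\le T$, the group $C_H(U)$ is connected and covers the centralizer of $U$ in each $T$-invariant definable quotient. Thus $H=C_H(U)[H,U]$ and $[H,U,U]=[H,U]$.
\item The elements of $t^H$ commuting with $s$ are those of $t^{C_H(s)}$, and
\begin{gather*}
\rk t^H=\rk t^{C_H(s)}+\rk t^{C_H(st)},\\
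[H,t]=\langle[C_H(s),t],[C_H(st),t]\rangle.
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A translation $u$ is inverted by $t$. If $a\in d(u)$ is a $2$-element, then $t^a=ta^2$ lies in the $2$-group $\langle t,a\rangle$, so $a^2=1$. Hence $u=ab^2$ with $a,b\in d(u)$, $a^2=1$, and $d(b)$ without involutions. As $tu=(ta)^b$, isolation gives $a=1$. Conversely, if $t$ inverts $u$ and $d(u)$ has no involutions, then $u$ has a unique square root $b\in d(u)$, and $tu=t^b$. So $b\mapsto t^b$ is a bijection from the translations to $t^H$, which gives the decomposition.

(2) By the chain condition and induction, we may assume $U=\langle t\rangle$. Connectedness follows from (1) by comparing Morley degrees. If $cu$ is fixed by $t$ modulo $N$, then $u^2\in N$, so $u\in d(u^2)\le N$.

(3) The first statement follows from the bijection in (1). Let $X=t^H$. By (1), any $x,y\in X$ have a unique \emph{midpoint} $m\in X$ with $x^m=y$, and it is symmetric in $x$ and $y$. Sending $x$ to the midpoint of $x$ and $x^s$ gives a $C_H(s)$-equivariant map from $X$ onto $t^{C_H(s)}$. The fibre over $t$ is $\{x\mid x^t=x^s\}=t^{C_H(st)}$, which proves the rank formula.

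Let $D$ be the right side of the last equation. By the rank formula for $D$, the set $t^D$ is generic in $X$. For $x\in X$, the map $m\mapsto x^m$ permutes $X$, so some $m\in t^D$ has $x^m\in t^D$. Thus $x\in t^D$, and $D$ contains all translations.
\end{proof}

For a subtorus $R\le T$, let $R^*=\Hom(R,\bZ(2^\infty))$, a free $\bZ_2$-module written additively. For $0\ne\chi\in R^*$, choose $t\in R$ with $\chi(t)$ of order $2$, and define the \emph{root group}
\[H(\chi):=[C_H(\ker\chi),t].\]
If $H(\chi)\neq1$, then $\chi$ vanishes on $C_R(H)$.

\begin{lemma}\label{lem.roots}
Up to units, only finitely many $\chi\in R^*$ have $H(\chi)\ne1$. For $U\le R$, the group $[H,U]$ is generated by the $H(\chi)$ with $\chi(U)\ne0$.
\end{lemma}
\begin{proof}
Induct on $\rk H$. If $H(\chi)\ne1$, then either $\ker\chi=C_R(H)$, or $H(\chi)$ is a root group of $C_H(u)$ for one of the finitely many involutions $u$ of $R/C_R(H)$. This gives finiteness.

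The stated root groups lie in $[H,U]$. If $U$ acts nontrivially, take $u\in U$ acting as an involution, so that $[H,U]=[H,u][C_H(u),U]$. Induction handles the second factor. The first is a root group if $R/C_R(H)$ has Pr\"ufer rank $1$. Otherwise apply Lemma~\ref{lem.polar}(3) to a four-group containing $u$, and use induction.
\end{proof}

We next treat linear groups; compare \cite{BoBu08}.

\begin{lemma}\label{lem.GL}
Let $\bK$ be an infinite field of finite Morley rank and characteristic other than $2$. If $T$ is an isolated $2$-torus of a connected definable group $H\le\GL_m(\bK)$, then $[H,T]$ is solvable.
\end{lemma}
\begin{proof}
Bars denote Zariski closures. Passing to a quotient, we may assume that $\overline H$ is semisimple and adjoint, and we must show $T=1$. Suppose $t\in T$ is an involution. Some root of $\overline H$ takes the value $-1$ on $t$, and $t$ inverts a nontrivial torus in the corresponding rank one subgroup. So the characteristic polynomial of $h^{-1}h^t$ is nonconstant on $\overline H$. By Fact~\ref{fact.richardson} and saturation, some $x=h^{-1}h^t$ with $h\in H$ is semisimple of infinite order. Put $Y=d(x)^\circ$ and $Q=C^\circ_H(Y)$. Then $\overline Y$ is a nontrivial central torus of $\overline Q$, inverted by $t$.

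A generic $q\in Q$ has the largest number of distinct eigenvalues occurring in $\overline Q$. So whatever commutes with $q$ commutes with a maximal torus $\Theta\ge\overline Y$ of $\overline Q$ containing the semisimple part of $q$. If $g\in H$ and $q\in Q^g$, then $Y^g$ centralizes $\Theta$, so $Y^g\le Q$ and then $\overline Y{}^g\le\Theta$. Only finitely many conjugates of $\overline Y$ lie in $\Theta$. Hence $q$ lies in finitely many conjugates of $Q$. Moreover $N_H^\circ(Q)$ normalizes, and so centralizes, $\overline Y$; that is, $N_H^\circ(Q)=Q$.

Counting ranks, the conjugates of $Q$ cover a generic subset of $H$. By Fact~\ref{fact.tori}, $Q$ contains a conjugate $t'$ of $t$. By Lemma~\ref{lem.polar}(1), $t$ and $t'$ are conjugate under $d(tt')\le N_H(Y)$. But $t$ inverts $Y$ and $t'$ centralizes it, a contradiction.
\end{proof}

The following lemma is a relative of an unpublished result of Burdges on groups of order $8$, reported in \cite{AlWi22}, and of the bound in \cite{DeJa13}.

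\begin{lemma}\label{lem.minimal}
A simple $T$-group of positive width has a $T$-invariant definable simple section of width $1$ or $2$.
\end{lemma}
\begin{proof}
Take such a section $\Sigma$ of positive width and least rank, and suppose $w(\Sigma)\ge3$. Work in $\Aut(\Sigma)$, so that $T$ is faithful. If $H<\Sigma$ is a $T$-subgroup, then $T$ centralizes the simple composition factors of $H$, so $[H,T]$ is solvable. It lies in the derived subgroup of the connected solvable group $[H,T]d(T)$, so it is nilpotent.

Consider any nilpotent $T$-group $U=[U,T]$. The abelian group $U/U'$ is generated by root groups, which consist of translations, so it has no involutions. The same follows for each lower central factor, and so for $U$. For a subtorus $Q$ of corank $1$ in $T$, put $U_Q=[C_U(Q),T]$. These groups generate $U$. We claim that
\begin{equation}\label{eq.zero}
C_U(T)=\langle C_{U_Q}(T)\mid Q\rangle.
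\end{equation}
If $U$ is abelian, both sides are trivial. Otherwise let $W=[U,U_1]$ be the last nontrivial term of the lower central series and $U_1$ the preceding term. By induction we need only consider $C_W(T)$. Let $\pi$ be the projection of $W=C_W(T)\times[W,T]$ onto the first factor. The pairing $\pi([x,y])$ on $U\times U_1$ is bimultiplicative and $T$-invariant. If $y$ is fixed by a subtorus $Q'$ with $QQ'=T$, then $y$ pairs trivially with $U_Q=[U_Q,Q']$. By Lemma~\ref{lem.roots}, $C_W(T)$ is therefore generated by elements $\pi([x,y])$ with $x,y$ in a common $U_Q$. These lie in $C_{U_Q\cap W}(T)$, proving \eqref{eq.zero}.

Now let $C=C_\Sigma(T)$ and $Z_Q=C\cap[C_\Sigma(Q),T]$. The $Z_Q$ are finitely many connected nilpotent normal subgroups of $C$ without involutions; let $Z$ be their product. Take an elementary abelian $E\le T$ of order $8$. For $1\ne e\in E$, put $U^e=[C_\Sigma(e),T]$ and $\theta(e)=ZU^e$.

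Any two groups $[C_\Sigma(Q),T]$ and $[C_\Sigma(Q'),T]$ generate a nilpotent group, as $Q\cap Q'\ne1$. So $Z_Q$ acts nilpotently on the abelianization of $U^e$, and $Z_QU^e$ is nilpotent by Hall's criterion. It is normal in $C_\Sigma(e)=CU^e$, so $\theta(e)$ is nilpotent. By \eqref{eq.zero},
\[\theta(e)\cap C_\Sigma(f)=Z\,C_{U^e}(T)\,[C_{U^e}(f),T]\le\theta(f).\]
Fact~\ref{fact.signalizer} makes $\Sigma=[\Sigma,T]=\langle U^e\mid e\rangle$ nilpotent, a contradiction.
\end{proof}

We need subgroups that stand in for simple sections.

\begin{definition*}
A \emph{lift} is a $T$-group $L$ with a simple quotient $L/L_0$ of positive width such that $R(L)=R(L/L_0)$ and $L_0$ contains every proper definable $T$-invariant normal subgroup of $L$. A \emph{module} for a $T$-group $H$ is a connected definable abelian group without involutions on which $H\rtimes d(T)$ acts definably.
\end{definition*}

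By Lemma~\ref{lem.polar}(2), a minimal $T$-subgroup covering a simple section of positive width is a lift. A lift $L$ is perfect and equals $[L,T]$. If it acts nontrivially on a $T$-group $H$, then $C_L(H)\le L_0$, so $R(H)\le R(L)$. Here and below, $L$ \emph{acts on} $H$ means that $L$ normalizes $H$ inside some $T$-group; on passing to sections we keep the name $L$ for its image. For a module $V$ and $U\le T$, we have $V=C_V(U)\times[V,U]$.

\begin{lemma}\label{lem.commute}
Let $L$ be a lift.
\begin{enumerate}
\item If $V$ is a module for $L$, then $L$ centralizes $[V,R(L)]$.
\item Let $L$ act on a $T$-group $H$, and let $t\in R(L)$ with $t^2$ centralizing $H$. If $L$ does not centralize $[H,t]$, then $L$ and $t$ both act nontrivially on a simple section $H_1/H_2$ of $H$, with $H_1,H_2$ definable and normalized by $H$, $L$, and $T$.
\end{enumerate}
In case (2), the group $[H,L,t]$ is therefore nonsolvable and is not centralized by $L$, even modulo a central subgroup.
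\end{lemma}
\begin{proof}
(1) On each minimal factor of $[V,R(L)]$, the central subgroup $d(R(L))$ of $L\rtimes d(T)$ acts nontrivially. By Fact~\ref{fact.linear} and Lemma~\ref{lem.GL}, $L=[L,T]$ has solvable image there. As $L$ is perfect, it centralizes each factor, and then all of $[V,R(L)]$.

(2) Suppose there is no such section; we show by induction on $\rk H$ that $L$ centralizes $t^H$. Let $M$ be a minimal infinite definable subgroup of $H$ normalized by $H$, $L$, and $T$. It is abelian or quasisimple, and $[H,t,L]\le M$ by induction. Let $y=t^u$ with $u\in[H,t]$.

We first check that $L$ centralizes $[M,y]$. If $M$ is quasisimple, then $L$ or $t$ centralizes $M$, and in the latter case so does $y$. If $M$ is abelian, then $[M,t]$ is a module centralized by $L$, by (1), and the actions of $u$ and $L$ on $M$ commute.

For $l\in L$, the element $y^{-1}y^l$ is a $y$-translation lying in $M$, hence in $[M,y]$. So $l\mapsto y^{-1}y^l$ is an antihomomorphism. Its image is inverted by $y$, hence abelian, hence trivial.
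\end{proof}

If a lift $L$ acts on $H$, we say that $\chi\in R(L)^*$ \emph{moves $L$ in $H$} when $L$ does not centralize $H(\chi)$.

\begin{lemma}\label{lem.growth}
Let $G$ be a quasisimple $T$-group.
\begin{enumerate}
\item If a lift $L$ acts nontrivially on $G$, then the characters moving $L$ in $G$ span a submodule of rank $w(G)-w(L)$.
\item For $2\le k\le w(G)$, the group $G$ has a $T$-invariant definable simple section of width $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R_0\ge R(G)$ be the largest subtorus of $R(L)$ killed by all these characters. By Lemma~\ref{lem.roots}, $L$ centralizes the normal subgroup $[G,R_0]$, so $R_0=R(G)$.

(2) Start from Lemma~\ref{lem.minimal}. If $L\le G$ is a lift with $w(L)<w(G)$, then some $\chi$ moves $L$. Lemma~\ref{lem.commute}(2) gives a simple section $\Sigma$ of $C_G(\ker\chi)$ with $R(\Sigma)<R(L)$. Since $\ker\chi$ centralizes $\Sigma$, we get $w(\Sigma)=w(L)+1$.
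\end{proof}

\subsection{The proof}

The argument turns on the following configuration.

\begin{definition*}
An \emph{outer triple} $(L,F,v)$ consists of a lift $L$ acting on a $T$-group $F$ and an element $v\in R(L)$ with $v^2$ centralizing $F$, such that $L$ does not centralize $[F,v]$ while $[C_F(v),L]$ is solvable. Its \emph{width} is $w(L)$.
\end{definition*}

\begin{lemma}[Four Roots Lemma]\label{lem.star}
A quasisimple $T$-group $G$ of width $n\ge20$ has subgroups $L$ and $F$ belonging to an outer triple of width $n-17$.
\end{lemma}
\begin{proof}
Assume not. Take a lift $L_1\le G$ of width $n-17$, and put $R=R(L_1)$. Modulo the solvable radical of $C_G(R)$, the group $L_1$ acts nontrivially on some simple normal subgroup $\Sigma$, and then $R(\Sigma)=R$. Let $L$ be the last term of the derived series of the connected preimage of $\Sigma$. Then $L$ is a lift with $R(L)=R$, it is normal in $C_G(R)$, and $L_0$ is solvable.

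By Lemmas~\ref{lem.roots} and \ref{lem.growth} and Corollary~\ref{cor.claw}, there are independent $\gamma_1,\dots,\gamma_4\in R^*$ moving $L$ such that, up to units, nothing else in $\sum\bZ_2\gamma_i$ moves $L$. Put
\[U=\bigcap_i\ker\gamma_i,\qquad R_i=\bigcap_{j\ne i}\ker\gamma_j,\]
and choose $e_i\in R_i$ with $\gamma_i(e_i)$ of order $2$. Note that $R_i/U\cong\bZ(2^\infty)$.

A \emph{frame} is a $T$-group $A=B/B_0$ with $L\le B\le C_G(U)$ and $L\not\le B_0$. Its nontrivial root groups $A(\psi)$ have $\psi\in\sum\bZ_2\gamma_i$. They centralize $L$ unless $\psi$ is a unit multiple of some $\gamma_i$, and $C_A(R)$ normalizes $L$. We say that $A$ \emph{reaches} $i$ if $\gamma_i$ moves $L$ in $A$. By Lemma~\ref{lem.commute}, this property survives quotients by central subgroups.

\begin{claim}\label{claim.absorb}
If a frame $A$ reaches $i$, then $L\le A(\gamma_i)$.
\end{claim}
\begin{proofclaim}
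We may assume $A\le G$. Put $F=A(\gamma_i)$ and $Z=C_F(e_i)$. The root groups of $Z$ belong to characters in $2\bZ_2\gamma_i$, so $L$ centralizes $[Z,R]$. Also $[C_Z(R),L]\le L\cap F$, so $[Z,L]\le L\cap F$. If $L\not\le F$, this group is solvable, and $(L,F,e_i)$ is an outer triple.
\end{proofclaim}

\begin{claim}\label{claim.short}
Some frame $A$ reaching $1,2,3,4$ has $A(\psi)=1$ whenever $\psi$ has at least three nonzero coordinates.
\end{claim}
\begin{proofclaim}
Take a frame $A$ of least rank reaching $1,2,3,4$. Let $N^k$ be the normal closure of $L$ in $C_A(\ker\gamma_k)$. It reaches $k$ by Lemma~\ref{lem.commute}, so the $N^k$ generate $A$.

Let $\psi$ have at least three nonzero coordinates. For each $k$, the group $A(\psi)$ lies in
\[D=[C_A(\ker\psi\cap\ker\gamma_k),\ker\gamma_k].\]
Now $D$ is generated by root groups for characters $a\psi+b\gamma_k$ with $a\ne0$. These have at least two nonzero coordinates, so $D$ centralizes $L$. As $C_A(\ker\gamma_k)$ normalizes $D$, the group $D$ centralizes $N^k$. Thus $A(\psi)$ is central, and it is trivial by minimality.
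\end{proofclaim}

From now on all frames are sections of this one. For a frame $A$ and $\{i,j,k,l\}=\{1,2,3,4\}$, put
\begin{gather*}
A_i=C_A(e_j,e_k,e_l),\qquad A_{ij}=C_A(e_k,e_l),\\
P_i(A)=[A_i,e_i],\qquad N_i(A)=\langle L^{A_i}\rangle,\qquad M_{ij}(A)=[C_A(e_ie_j),e_i].
\end{gather*}
Note that $M_{ij}(A)=M_{ji}(A)$. We use the following properties freely.
\begin{itemize}
\item By Lemma~\ref{lem.roots}, $A$ reaches $i$ if and only if $P_i(A)$ does not centralize $L$. In that case $L\le P_i(A)$ by Claim~\ref{claim.absorb}, and $N_i(A)$ reaches $i$ by Lemma~\ref{lem.commute}.
\item The group $C_A(e_1,\dots,e_4)$ is generated by $C_A(R)$ and root groups centralizing $L$. So it normalizes $L$, and $N_i(A)=\langle L^{P_i(A)}\rangle$.
\item By Claim~\ref{claim.short}, $M_{ij}(A)$ is generated by root groups for characters $a\gamma_i+b\gamma_j$ with $a,b$ units. So it is centralized by $L$, $R_k$, and $R_l$. Being normalized by $A_k$, it commutes with $P_k(A)$ and $N_k(A)$.
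\item By Lemma~\ref{lem.polar}(3), $\langle P_i(A),M_{ij}(A)\rangle=[A_{ij},e_i]$, which is normal in $A_{ij}$.
\end{itemize}

\begin{claim}\label{claim.nondeg}
Let $i,j,k$ be distinct.
\begin{enumerate}
\item If a frame $J$ reaches $i$ and $k$, then $M_{ik}(J)$ does not centralize $N_i(J)$.
\item If a frame $A$ reaches $j$ and $k$, then $M_{ij}(A)$ centralizes no frame $B\le A_i$ that reaches $i$.
\end{enumerate}
\end{claim}
\begin{proofclaim}
(1) Otherwise $D=[J_{ik},e_i]$ normalizes $N_i(J)$. Since $e_k$ centralizes $N_i(J)$, so does $[D,e_k]$. But $D$ is normal in $J_{ik}$ and contains $L$, so it contains $N_k(J)$. Then $[N_k(J),e_k]$ centralizes $L$, a contradiction.

(2) Otherwise $J=\langle B,P_k(A)\rangle$ centralizes $M_{ij}(A)$. So $M_{ik}(J)$ centralizes both $M_{ij}(A)$ and $P_j(A)$, hence $[A_{ij},e_j]$. This last group is normal in $A_{ij}$ and contains $L$, so it contains $N_i(A)\ge N_i(J)$. This contradicts (1).
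\end{proofclaim}

Now choose frames $K\le\Delta$ such that $\Delta$ reaches $4$, while $K$ reaches $1,2,3$ and is centralized by $e_4$. Do so with $\rk K$ least possible. Then $K$ is generated by $N_1(K)$, $N_2(K)$, and $N_3(K)$.

\begin{claim}\label{claim.noncommute}
Let $\{i,j,k\}=\{1,2,3\}$. Let $Z\le M_{ij}(K)$ and $Y\le M_{ik}(K)$ be nontrivial $T$-subgroups with $Z=[Z,e_i]$ and $Y=[Y,e_i]$. Then $Y$ and $Z$ do not commute.
\end{claim}
\begin{proofclaim}
Take $(i,j,k)=(1,2,3)$. We first observe:
\begin{equation}\label{eq.reach}
\text{if $J=\langle Z,P_2(K)\rangle$ does not reach $1$, then $Z$ centralizes $N_2(K)$.}
\end{equation}
Indeed, in that case $[J,e_1]=\langle P_1(J),M_{12}(J)\rangle$ centralizes $L$. It is normal in $J$ and contains $Z$, so $Z$ centralizes $\langle L^{P_2(K)}\rangle$.

Next we show that $Z$ centralizes no frame $B\le K_1$ reaching $1$. Suppose it does. The frame $A=C^\circ_\Delta(Z)$ contains $B$ and reaches $3$ and $4$. The group $M_{14}(A)$ centralizes $K^*=\langle Z,P_2(K),P_3(K)\rangle$, but by Claim~\ref{claim.nondeg}(2) it does not centralize $B$. So $K^*<K$, and by minimality $K^*$ does not reach $1$. By \eqref{eq.reach}, $Z$ centralizes $N_2(K)$.

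Since $N_2(K)$ reaches $2$, the same argument with $1$ and $2$ exchanged shows that $Z$ centralizes $N_1(K)$. It also centralizes $N_3(K)$ and $P_4(\Delta)$. Then $K/Z\le\langle K,P_4(\Delta)\rangle/Z$ contradicts minimality.

By symmetry, $Y$ centralizes no frame in $K_3$ reaching $3$, so it does not centralize $N_3(K)$. By the analogue of \eqref{eq.reach}, the frame $J=\langle Y,P_3(K)\rangle$ reaches $1$. If $Z$ commuted with $Y$, it would centralize $J_1$, which we have just excluded.
\end{proofclaim}

By Claim~\ref{claim.nondeg}(1), the groups $M_{13}(K)$ and $M_{12}(K)$ are nontrivial. Applying Lemma~\ref{lem.roots} to the whole of $T$, choose $\alpha,\beta\in T^*$, both nonzero on $e_1$, with $M_{13}(K)(\alpha)\ne1$ and $M_{12}(K)(\beta)\ne1$. Then $\alpha$ vanishes on $R_2$ and $e_1e_3$, and it maps each of $R_1$ and $R_3$ onto $\bZ(2^\infty)$. The same holds for $\beta$ with $2$ and $3$ exchanged. So $T_0=\ker\alpha\cap\ker\beta$ contains $e_1e_2e_3$ and all $e_i^2$, and $T=T_0R_jR_k$ for distinct $j,k\le3$.

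Put $H=C_K(T_0)$. For $\{i,j,k\}=\{1,2,3\}$, the elements $e_i$ and $e_j$ act alike on $C_k=C_H(e_k)$. Let $X_k\subseteq M_{ij}(K)$ be the set of their translations in $C_k$, and let $m_k=\rk X_k$. By the choice of $\alpha$ and $\beta$, both $m_2$ and $m_3$ are positive.

\begin{claim}\label{claim.generic}
A generic element of $e_3^H$ commutes with an element of $e_1^{C_3}$ and with an element of $e_2^{C_3}$.
\end{claim}
\begin{proofclaim}
First, nontrivial elements $y\in X_j$ and $z\in X_k$ never commute when $j\neq k$. Suppose they do. They are centralized by $T_0R_j$ and $T_0R_k$ respectively, and these groups generate $T$. So $d(y^T)$ commutes with $d(z^T)$. As $T$ acts trivially on the finite group $d(y^T)/d(y^T)^\circ$ and $e_i$ inverts $y$, we have $y\in d(y^2)\le d(y^T)^\circ$. Thus $[d(y^T)^\circ,e_i]\neq1$, and likewise for $z$. This contradicts Claim~\ref{claim.noncommute}.

Suppose $m_j>0$. By Lemma~\ref{lem.polar}(3), the class $e_k^H$ has rank $m_i+m_j$, and the set
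\[\{(f,x)\mid f\in e_j^{C_k},\ x\in e_k^H,\ x\ne e_k,\ [f,x]=1\}\]
has rank $m_k+m_j$. Its projection to the second coordinate is injective. To see this, suppose that $(e_j,x)$ and $(e_jz,x)$ both belong to it, with $z\in X_k$. Then $x=e_ky$ with $1\neq y\in X_j$, and $z$ commutes with $y$. So $z=1$.

Hence $m_k\le m_i$. It follows that $m_1>0$, and then that $m_1=m_2=m_3$. So each of these projections has generic image.
\end{proofclaim}

As $e_3^H$ has degree $1$, some $x\in e_3^H\setminus\{e_3\}$ commutes with elements $f\in e_2^{C_3}$ and $f'\in e_1^{C_3}$. Write $e_1=e_2e_3s$ with $s\in T_0$. Then $f^{-1}f'=ue_3s$, where $u$ is an $f$-translation of $C_3$. Since $d(u)$ has no involutions and $u$ commutes with the $2$-element $e_3s$, we get $e_3s\in d(f^{-1}f')$. So $x$ commutes with $e_3s$, and hence with $e_3$. This contradicts the isolation of $T$.
\end{proof}

It remains to eliminate outer triples.

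\begin{lemma}\label{lem.odd}
Let $(L,F,v)$ be an outer triple of width $m\ge3$. There are a lift $L_1\le L$ and a simple section $\overline F$ of $F$ such that $(L,\overline F,v)$ is an outer triple, the characters moving $L_1$ in $\overline F$ span a submodule of rank at least $m-1$, and each of them takes $v$ to the element of order $2$.
\end{lemma}
\begin{proof}
Let $\overline F$ be given by Lemma~\ref{lem.commute}(2). Then $(L,\overline F,v)$ is an outer triple by Lemma~\ref{lem.polar}(2), and $w(\overline F)\ge m+1$. Let $L_1\le L$ be a lift covering a simple section of $L/L_0$ of width $2$. It acts nontrivially on $\overline F$, so Lemma~\ref{lem.growth}(1) gives the rank.

As $[C_{\overline F}(v),L]$ is solvable, $L_1$ acts trivially on every simple section of $C_{\overline F}(v)$ that it normalizes. By Lemma~\ref{lem.commute}(2), a character vanishing on $v$ cannot move $L_1$. Every character that moves $L_1$ vanishes on $v^2$.
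\end{proof}

\begin{lemma}\label{lem.first}
If $(L,F,v)$ is an outer triple of width at least $3$, then $FL$ has no faithful module.
\end{lemma}
\begin{proof}
Let $V$ be a faithful module. Passing to a subgroup, assume that $F$ is minimal with $(L,F,v)$ an outer triple. Lemma~\ref{lem.odd} gives $L_1$ and independent characters $\chi_1,\chi_2$ that move $L_1$ in $F$ and take $v$ to the element of order $2$. Let $Q_j$ be the largest subtorus of $\ker\chi_j$, and put $D_j=[C_F(\ker\chi_j),L_1]$. By Lemma~\ref{lem.commute}, $[D_j,v]$ is nonsolvable and is not centralized by $L_1$.

The subgroup $[V,Q_j]$ is centralized by $L_1$ and is invariant under $C_F(\ker\chi_j)$, so it is centralized by $D_j$. In particular, $D_2$ is faithful on $V_2=C_V(Q_2)$. Since $R(L_1)=Q_1Q_2=R(L)Q_2$, we have
\[B:=[V_2,R(L_1)]=[V_2,Q_1]=[V_2,R(L)].\]
So $B$ is centralized by both $D_1$ and $L$. Thus $C_F^\circ(B)$ is normalized by $L$ and $T$ and contains $D_1$. By minimality it equals $F$. But now $[D_2,v]$ centralizes $B$ and $V_2/B$, so it is abelian, a contradiction.
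\end{proof}

\begin{corollary}\label{cor.nomodule}
A lift of width at least $20$ centralizes every solvable $T$-group on which it acts.
\end{corollary}
\begin{proof}
Otherwise the perfect group $L$ in question acts nontrivially on an abelian section $V$ that is minimal under $L\rtimes d(T)$. If $V$ is divisible, then $L$ centralizes the hull of its torsion, so $V$ is torsion-free. If not, $V$ is elementary abelian of odd exponent. So $V$ is a faithful module for $\overline L=L/C_L(V)$.

By Fact~\ref{fact.linear} and Lemma~\ref{lem.GL}, $\overline L$ has finite solvable radical. It therefore has a quasisimple normal $T$-subgroup, whose width is at least $20$ because $L$ acts nontrivially on it. This contradicts Lemmas~\ref{lem.star} and \ref{lem.first}.
\end{proof}

\begin{lemma}\label{lem.second}
There is no outer triple of width at least $20$.
\end{lemma}
\begin{proof}
Take one with $\rk F$ least. By Lemma~\ref{lem.odd} we may assume $F=\overline F$ is simple; let $L_1$ be as there. By Corollary~\ref{cor.nomodule}, $[C_F(v),L,L]=1$, so the perfect group $L$ centralizes $C_F(v)$. If $B$ is a nontrivial $T$-subgroup of $C_F(v)$, then $C_F^\circ(B)$ is a proper subgroup normalized by $L$ and $T$. Minimality gives
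\begin{equation}\label{eq.dense}
\text{$L$ centralizes $[C^\circ_F(B),v]$ for every such $B$.}
\end{equation}

By Corollary~\ref{cor.claw}, there are independent $\chi_1,\chi_2,\chi_3$ moving $L_1$ such that, up to units, nothing else in $\sum\bZ_2\chi_j$ moves $L_1$. Let $A=C_F(\bigcap\ker\chi_j)$. Choose $f_j\in R(L_1)$ with $\chi_j(f_j)$ of order $2$ and $\chi_k(f_j)=0$ for $k\ne j$. Then $v$ acts on $A$ as $f_1f_2f_3$. Let $A_j=C_A(f_k\mid k\ne j)$ and $P_j=[A_j,f_j]=[A_j,v]$. Each $P_j$ is nonsolvable and is not centralized by $L_1$. Consider
\[M=[C_A(f_1,f_2f_3),f_2]\le C_F(v).\]

The larger group $[C_A(f_2f_3),f_2]$ centralizes $L_1$ by Lemma~\ref{lem.roots}, and it is normalized by $A_1$. So $M$ centralizes $[A_1,L_1]$. As $L_1$ does not centralize $[A_1,L_1,v]$, it follows from \eqref{eq.dense} that $M=1$.

By Lemma~\ref{lem.polar}(3), $P_3=[C_A(f_1),f_3]$ is then normal in $C_A(f_1)$. It is centralized by $f_2$, hence by $P_2$. But $B=C_{P_3}(v)$ is nontrivial, as $P_3$ is nonabelian. Since $P_2\le[C^\circ_F(B),v]$, this contradicts \eqref{eq.dense}.
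\end{proof}

\begin{proof}[Proof of the Theorem]
If $G$ is not of $2^\perp$ type, then $\hG=G$ and $S=1$ by Fact~\ref{fact.even}. Otherwise $H=G\,d(S)$ is connected of $2^\perp$ type. Let $T$ be a subtorus of $S$ centralized by $N_H(S)$. It is isolated in $H$ by Lemma~\ref{lem.isolated}, and its Pr\"ufer rank is $w(G)$. Lemmas~\ref{lem.star} and \ref{lem.second} give $w(G)\le36$. This proves (1).

The finite group $W=N_H(S)/C_H(S)$ acts trivially on $SG/G$, because $H/G$ is abelian. So the image of $S$ under $s\mapsto\prod_{w\in W}s^w$ is a $W$-fixed subtorus covering $SG/G$. As $SG/G$ is a maximal $2$-torus of $\hG/G$ \cite{PoWa00}, this proves (2).
\end{proof}

\begin{corollary}\label{cor.socle}
Let $H$ be a connected group of finite Morley rank with trivial solvable radical. Every simple composition factor of $H$ of Pr\"ufer $2$-rank greater than $36$ lies in the socle of $H$.
\end{corollary}
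\begin{proof}
The socle is a product of simple normal subgroups $G_1,\dots,G_k$, and it has trivial centralizer. The quotient of $H$ by its socle embeds in $\prod_i H/G_iC_H(G_i)$, and the Theorem applies to each factor.
\end{proof}

\section{An application to permutation groups}\label{S.perm}

A definable action on a set $X$ of degree $1$ is \emph{generically $t$-transitive} if it has a generic orbit on $X^t$. When a permutation group has a regular normal subgroup $V$, a point stabilizer acts on $V$ by automorphisms with degree of generic transitivity one less. For solvable $V$, such actions were studied by Ay\c se Berkman and Borovik~\cite{BeBo24}, and $\GL_t(\bK)$ acting on $\bK^t$ shows that $t$ is unbounded. They ask what happens for nonsolvable $V$. Using \cite{AlWi22}, they obtain $t\le\rk V$ when $V$ has no involutions and the action is generically sharp. The Theorem gives a bound that needs neither hypothesis and does not involve $\rk V$.

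\begin{maincorollary}
Suppose a group $A$ of finite Morley rank acts definably, by automorphisms, and generically $t$-transitively on a connected nonsolvable group $V$ of finite Morley rank. Then $t\le183$.
\end{maincorollary}
\begin{proof}
We may assume that $A$ is connected and $t\ge3$. Let $G$ be a simple normal subgroup of the quotient of $V$ by its solvable radical. It is $A$-invariant. Generic transitivity passes to $A$-invariant quotients of $V$, so we may replace $V$ and $A$ by their images in $\Aut(G)$. Put $\hG=VA$. If $G$ were algebraic, then $\hG=G$ would have a generic conjugacy class, which is impossible. So $\hG$ has $2^\perp$ type by Fact~\ref{fact.even}, since each nontrivial normal subgroup of $\hG$ contains $G$.

Let $(x,y)\in V^2$ be generic, and let $H=C_A^\circ(x,y)$. Then $H$ is generically $(t-2)$-transitive on $V$. Suppose $a\in H\cap V$ is an involution. By Fact~\ref{fact.tori}, $a$ lies in the maximal $2$-torus of $V$ contained in $d(x)$, so it is algebraic over $x$. As it commutes with $y$, it is central in $V$, contrary to $C_{\hG}(G)=1$. So a maximal $2$-torus $S$ of $H$ embeds in $\hG/G$, and it has Pr\"ufer rank at most $36$.

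Let $P\ge S$ be a maximal $2$-subgroup of $H$. By Fact~\ref{fact.tori}, $P/S$ embeds in $\GL_{36}(\bZ_2)$, hence in $\GL_{36}(\mathbb C)$. A finite $2$-subgroup of $\GL_n(\mathbb C)$ is generated by at most $3n/2$ elements~\cite{Isa72}. So every finite subgroup of $P$ is generated by at most $36+54=90$ elements.

On the other hand, the setwise stabilizer in $H$ of a generic $(t-2)$-tuple induces $\Sym(t-2)$ on it. Lifting $2$-subgroups, $P$ has an elementary abelian section of rank $\lfloor(t-2)/2\rfloor$. Thus $\lfloor(t-2)/2\rfloor\le90$.
\end{proof}

In particular, an infinite definably primitive group with a nonabelian definable regular normal subgroup is never generically $185$-transitive. By the O'Nan--Scott analysis of Dugald Macpherson and Anand Pillay~\cite{MaPi95}, a connected definably primitive group with that degree of generic transitivity is therefore either affine or has a simple, nonregular socle. In the second case, the Theorem shows that the socle carries all but at most $36$ of the Pr\"ufer $2$-rank.

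\end{document}
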